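\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short Proofs for Diameter-4 Perfect Lee Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horak and AlBdaiwi found the alphabet sizes $q$ that admit a linear
diameter-$4$ perfect Lee code of length $n$ over $Z_q$, and showed that $Z^n$
contains $2^{\aleph_0}$ non-isomorphic diameter-$4$ perfect Lee codes whenever
$n\geq 2$. We give short, self-contained proofs of both theorems. The first
follows from a parity count and from pairing group elements with their
negatives. The second follows from a single congruence that serves all $n$ at
once. The parity count does not use linearity, so we also obtain that
non-linear codes exist over no further alphabets.
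\end{abstract}

\section{Introduction}

\noindent Perfect codes in the Lee metric have been studied since the work of
Golomb and Welch \cite{GW}. Their counterparts with even minimum distance are
the diameter perfect codes, defined by Ahlswede et al.\ \cite{AAK} and carried
over to the Lee metric by Etzion \cite{E}. The basic existence and enumeration
theorems for distance $4$ are due to Horak and AlBdaiwi \cite{HA}. Our aim is
to prove these two theorems directly from the definition.\bigskip

\noindent We begin with notation. The symbol $Z_\ast^n$ denotes either $Z^n$
or $Z_q^n$, where always $q\geq 4$, and its elements are called words. Let
$e_1,\dots,e_n$ be the unit vectors and put
\[
N=\{\pm e_1,\dots,\pm e_n\}.
\]
The \emph{neighbors} of a word $v$ are the $2n$ words of $v+N$. The Lee
distance of two words is the least number of steps to a neighbor that lead
from one to the other. If $v$ and $w$ are neighbors, the \emph{double sphere}
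$D(v,w)$ consists of the words at distance at most $1$ from $v$ or from $w$.
Thus
\begin{equation}\label{eq:D}
D(v,w)=(v+N)\cup(w+N).
\end{equation}
No three words are mutual neighbors, so this union is disjoint. Hence a double
sphere has $4n$ words, and any two of them are at distance at most $3$. A
\emph{tiling} by double spheres is a partition of $Z_\ast^n$ into double
spheres, which need not be translates of one another.\bigskip

\begin{definition}\label{def}
A set $\mathcal{L}\subset Z_\ast^n$ is a diameter-$4$ perfect Lee code if its
words are at mutual distance at least $4$ and some tiling of $Z_\ast^n$ by
double spheres has exactly one word of $\mathcal{L}$ in each tile. We speak of
a $DPL(n,4)$ code in $Z^n$ and of a $DPL(n,4,q)$ code in $Z_q^n$.\bigskip
\end{definition}

\noindent This is the definition of \cite{HA}, where the tiles are introduced
as largest anticodes of diameter $3$ and then identified, in both spaces, with
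the double spheres of $4n$ words. The assumption $q\geq 4$ is tacit in that
identification. It cannot simply be dropped, as the extended binary Hamming
codes show.\bigskip

\noindent A code is \emph{linear} if it is a subgroup of $Z_\ast^n$. For any
code $\mathcal{L}$, the integers $t$ with $\mathcal{L}+te_i=\mathcal{L}$ for
all $i$ form a subgroup of $Z$. Its positive generator, if there is one, is
the \emph{period} of $\mathcal{L}$. A code in $Z^n$ is \emph{non-periodic} if
it has no period. A code in $Z_q^n$ is \emph{non-periodic} if its period is
$q$, that is, if it does not repeat a code over a smaller alphabet. Two codes
in $Z^n$ are \emph{isomorphic} if an affine distance-preserving bijection of
$Z^n$ takes one to the other.\bigskip

\noindent In $Z^n$, and in $Z_q^n$ with $q$ even, we call a word \emph{even}
or \emph{odd} according to the sum of its coordinates. Neighbors have opposite
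parity. All our codes will be verified by the following test.\bigskip

\begin{theorem}\label{test}
Let $\mathcal{L}$ be a set of even words in $Z^n$, or in $Z_q^n$ with $q$
even. If every odd word has exactly one neighbor in $\mathcal{L}$, then
$\mathcal{L}$ is a diameter-$4$ perfect Lee code.
\end{theorem}

\begin{IEEEproof}
The sets $l+N$, $l\in\mathcal{L}$, partition the odd words, so the sets
$l+e_1+N$ partition the even words. By (\ref{eq:D}), the double spheres
$D(l,l+e_1)$ form a tiling. The distance of two distinct codewords is even,
and it is not $2$ because they have no common neighbor. So it is at least $4$.
In particular, $l$ is the only codeword in $D(l,l+e_1)$.
\end{IEEEproof}
\bigskip

\noindent Throughout, $p$ is the product of the distinct odd primes dividing
$n$, with $p=1$ if there are none. The first theorem of Horak and AlBdaiwi
says that a linear non-periodic $DPL(n,4,q)$ code exists exactly when
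$4p\mid q$ and $q\mid 4n$. The second says that the $DPL(n,4)$ codes fall into
$2^{\aleph_0}$ isomorphism classes for every $n\geq 2$. Section II reviews the
earlier proofs and the ideas that we borrow. Section III determines when
$Z_q^n$ can be tiled by double spheres. Both theorems are proved in Section
IV, and Section V reads off a decoding rule. None of the proofs relies on a
cited result.

\section{Earlier proofs and related constructions}

\noindent The proof of the first theorem in \cite[Theorem 13]{HA} lifts the
code to a lattice tiling of $Z^n$ and describes the tiling by a homomorphism
onto a group of order $4n$, a method that goes back to Stein \cite{S}.
Necessity is obtained from the orders of the images of the $e_i$. For
sufficiency these images are prescribed in three cases, and a basis of the
kernel and its determinant are computed to show that all codewords are even.

We keep the homomorphism, the type of group, and the use of Lagrange's theorem
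for $q\mid 4n$. However, we choose the images by pairing each element with its
negative, as Araujo et al.\ \cite{ADH} do for perfect single-error-correcting
codes and groups of order $2n+1$. Applied to the odd half of a group of order
$4n$, this removes both the cases and the basis. We obtain the condition
$4p\mid q$ by counting words. Divisibility arguments are standard for perfect
codes, see e.g.\ \cite{Z}, but we have not found Theorem \ref{count} in the
literature.\bigskip

\noindent The proof of the second theorem in \cite[Theorem 15]{HA} quotes
Etzion \cite{E} when $n$ is a power of $2$. For the other $n$ it builds a
lattice tiling of $\mathbb{R}^n$ by clusters of cubes that is not
face-to-face, and slides the connected components of a union of tiles. That
there are infinitely many components is worked out there for $n=3$.

Another route leads through \emph{total perfect codes}, the sets in which
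every word has exactly one neighbor. Their connection with diameter-$4$
perfect codes is well known \cite{ADH,Z}; Theorem \ref{test}, a variant of
\cite[Theorem 2]{HA}, is one form of it. Dejter \cite{D} found uncountably
many total perfect codes in $Z^2$. Van Hintum \cite{vH} found $2^{\aleph_0}$
of them in $Z^n$ for every $n\geq 2$, which implies the second theorem. He
uses a recursive product construction fed by two auxiliary families of
partitions, and a separate construction for $n=2$.

His work is the closest to our formula (\ref{eq:Lf}). It already lets the
right-hand side of a congruence vary freely from one hyperplane to the next,
and an arbitrary function in a check equation is as old as the codes of
Vasil'ev \cite{V}. Our observation is that, with the hyperplanes
$x_1-x_n=\mathrm{const}$, this can be done directly to the standard linear
code of \cite{EVY,ADH}. No recursion and no distinction between values of $n$
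is then needed.

\section{Tilings of $Z_q^n$}

\noindent We first restrict $q$. The tiling in the next theorem is
arbitrary.\bigskip

\begin{theorem}\label{count}
If $Z_q^n$ has a tiling by double spheres, then $4p\mid q$.
\end{theorem}

\begin{IEEEproof}
Each tile has $4n$ words, so $4n\mid q^n$. Hence $p\mid q$ and $q$ is even.
Let $E$ be the set of the $(q/2)^n$ words all of whose coordinates are even.
By (\ref{eq:D}), every tile splits into pairs of the form $\{v+e_i,v-e_i\}$,
and therefore so does $Z_q^n$. The two words of a pair differ by $2e_i$, so
$E$ contains both of them or neither. Thus $(q/2)^n$ is even, and $4\mid q$.
As $p$ is odd, $4p\mid q$.
\end{IEEEproof}
\bigskip

\noindent Every remaining value of $q$ admits a lattice tiling.\bigskip

\begin{theorem}\label{pair}
If $4p\mid q$, then there is a linear $DPL(n,4,q)$ code of period
$m=\gcd(q,4n)$.
\end{theorem}

\begin{IEEEproof}
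Write $4n/m$ as a product $r_1\cdots r_s$ of $s\geq 0$ primes, not necessarily
distinct, and put
\[
G=Z_m\times Z_{r_1}\times\dots\times Z_{r_s}.
\]
Then $|G|=4n$. Since $4p\mid m$, each $r_j$ divides $m$, so $mg=0$ for all
$g\in G$. Let $S$ be the set of the $2n$ elements of $G$ with odd first
coordinate. If $g\in S$, then $-g\in S$, and $-g\neq g$ because $4\mid m$.
Hence we can write
\[
S=\{\pm g_1,\dots,\pm g_n\}.
\]
As $m\mid q$, the formula $\phi(x)=x_1g_1+\dots+x_ng_n$ defines a homomorphism
$Z_q^n\rightarrow G$. It maps $N$ bijectively onto $S$, and $\phi(x)\in S$ if
and only if $x$ is odd. So $\mathcal{L}=\ker\phi$ consists of even words, and
for each odd word $y$ exactly one $u\in N$ satisfies $\phi(u)=\phi(y)$, that
is, $y-u\in\mathcal{L}$. By Theorem \ref{test}, $\mathcal{L}$ is a
$DPL(n,4,q)$ code.

Finally, $te_i\in\mathcal{L}$ for all $i$ if and only if $tg=0$ for all
$g\in S$. Since $(1,0,\dots,0)\in S$, this holds if and only if $m\mid t$.
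\end{IEEEproof}

\section{Diameter-$4$ perfect Lee codes}

\noindent We now prove the two theorems of \cite{HA}, starting with the linear
codes over $Z_q$.\bigskip

\begin{theorem}[Horak and AlBdaiwi]\label{linear}
Write $n=2^{\alpha}p_1^{\alpha_1}\cdots p_k^{\alpha_k}$ with distinct odd
primes $p_i$, $\alpha\geq 0$ and $\alpha_i\geq 1$. The alphabet sizes of the
linear non-periodic $DPL(n,4,q)$ codes are precisely the numbers
\[
q=2^{\beta}p_1^{\beta_1}\cdots p_k^{\beta_k},\quad
2\leq\beta\leq\alpha+2,\quad 1\leq\beta_i\leq\alpha_i .
\]
The least of them is $4p$.
\end{theorem}

\begin{IEEEproof}
The listed numbers are those with $4p\mid q$ and $q\mid 4n$. For each of them
Theorem \ref{pair} gives a linear code of period $q$. Conversely, let
$\mathcal{L}$ be a linear $DPL(n,4,q)$ code of period $q$. Theorem \ref{count}
gives $4p\mid q$. As $\mathcal{L}$ has one word in each tile, its index in
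$Z_q^n$ is $4n$. By Lagrange's theorem $4ne_i\in\mathcal{L}$ for all $i$, so
the period $q$ divides $4n$.
\end{IEEEproof}
\bigskip

\noindent Theorems \ref{count} and \ref{pair} also settle existence without
the assumption of linearity.\bigskip

\begin{corollary}\label{all}
A $DPL(n,4,q)$ code, linear or not, exists if and only if $4p\mid q$.\bigskip
\end{corollary}

\noindent We turn to the enumeration of the codes in $Z^n$. Only Theorem
\ref{test} is needed here.\bigskip

\begin{theorem}[Horak and AlBdaiwi]\label{many}
If $n\geq 2$, then the $DPL(n,4)$ codes form exactly $2^{\aleph_0}$
isomorphism classes.
\end{theorem}

\begin{IEEEproof}
Put $\phi(x)=x_1+3x_2+\dots+(2n-1)x_n$. Given any function
$f:Z\rightarrow\{0,1\}$, let $\mathcal{L}_f$ be the set of all $x\in Z^n$ with
\begin{equation}\label{eq:Lf}
\phi(x)\equiv 2n\,f(x_1-x_n)\pmod{4n}.
\end{equation}
The integer $\phi(x)$ has the parity of $x$, so $\mathcal{L}_f$ consists of
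even words.

Let $y$ be an odd word. Then $\phi(y)\equiv 2i-1\pmod{2n}$ for a unique
$i\in\{1,\dots,n\}$. The numbers $\phi(e_j)$ run once through the odd residues
modulo $2n$, and so do the numbers $\phi(-e_j)$. Hence $\phi$ is divisible by
$2n$ at exactly two neighbors of $y$, namely
\begin{equation}\label{eq:ab}
a=y-e_i\quad\text{and}\quad b=y+e_{n+1-i},
\end{equation}
and no other neighbor can satisfy (\ref{eq:Lf}). The word
$b-a=e_i+e_{n+1-i}$ has equal first and last coordinates, so the right-hand
side of (\ref{eq:Lf}) is the same for $a$ and $b$. On the other hand
$\phi(b)-\phi(a)=2n$, so the left-hand sides are $0$ and $2n$ modulo $4n$, in
some order. Thus exactly one of $a,b$ lies in $\mathcal{L}_f$. By Theorem
\ref{test}, $\mathcal{L}_f$ is a $DPL(n,4)$ code.

Since $n\geq 2$, the word $4nke_1$, $k\in Z$, lies in $\mathcal{L}_f$ if and
only if $f(4nk)=0$. So there are $2^{\aleph_0}$ distinct codes
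$\mathcal{L}_f$, as many as there are subsets of $Z^n$. An affine map of $Z^n$
is given by finitely many integers, so every isomorphism class is countable.
The number of classes is therefore $2^{\aleph_0}$.
\end{IEEEproof}
\bigskip

\noindent As in \cite{HA}, the count is unchanged when the periodic codes are
discarded.\bigskip

\begin{corollary}
If $n\geq 2$, then $Z^n$ contains $2^{\aleph_0}$ non-periodic $DPL(n,4)$
codes.
\end{corollary}

\begin{IEEEproof}
A code of period $t$ is determined by its words in $\{0,\dots,t-1\}^n$. Hence
only countably many codes are periodic.
\end{IEEEproof}

\section{Decoding}

\noindent The proofs also show how to decode. Given a received word $z$, let
$y$ be whichever of $z$ and $z-e_1$ is odd. By the proof of Theorem
\ref{test}, $z$ lies in the tile of the unique codeword that is a neighbor of
$y$. For the linear codes of Theorem \ref{pair} this codeword is $y-u$, where
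$u\in N$ and $\phi(u)=\phi(y)$; this is essentially the table look-up of
\cite{HA}. For $\mathcal{L}_f$ it is the one of the two words (\ref{eq:ab})
that satisfies (\ref{eq:Lf}). Thus every code $\mathcal{L}_f$, periodic or
not, is decoded with $O(n)$ arithmetic operations and one evaluation of $f$.

\end{document}
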